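\documentclass[a4paper]{amsart}

\usepackage{amssymb,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Baire}{\mathcal{N}}
\newcommand{\GH}{\varrho_{GH}}
\newcommand{\Stwo}{\mathbf{\Sigma}^{1}_{2}}
\newcommand{\hol}{\operatorname{hol}}

\begin{document}

\title[Reducibility to the Gromov-Hausdorff distance]{Reducibility to the Gromov-Hausdorff distance: a characterization and the impossibility of a dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the pseudometrics that are Borel-uniformly continuous reducible to the Gromov-Hausdorff distance of Polish metric spaces, and we prove that the Borel ones among them form a $\Stwo$-complete set. Hardness holds already for complete Borel metrics. Thus, the continuous counterpart of the $E_1$ conjecture fails, and no countable or $\Stwo$ list of obstructions can repair it. The method also refutes the relative form of the $E_1$ conjecture, in which a pair of equivalence relations is considered.
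\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\varrho$ and $\varrho'$ be pseudometrics on standard Borel spaces $X$ and $X'$, with $\infty$ allowed as a value. For $f : X \to X'$, we write $\varrho' \circ f$ for the pseudometric $(x,y) \mapsto \varrho'(f(x),f(y))$. Following C\'uth, Doucha and Kurka \cite{cdk1}, we call a Borel mapping $f$ a \emph{Borel-uniformly continuous reduction} if for each $\varepsilon > 0$ there is $\delta > 0$ such that
$$ \varrho < \delta \; \Rightarrow \; \varrho' \circ f < \varepsilon \qquad \textnormal{and} \qquad \varrho' \circ f < \delta \; \Rightarrow \; \varrho < \varepsilon. $$
If such a mapping exists, we say briefly that $\varrho$ is \emph{reducible} to $\varrho'$. For pseudometrics with values in $\{0,1\}$, this is the usual Borel reducibility of equivalence relations.

In this theory, the place of the universal orbit equivalence relation is taken by the Gromov-Hausdorff distance $\GH$ of Polish metric spaces. It is bireducible with the Banach-Mazur, Kadets and Lipschitz distances \cite{cdk2}, and Kurka \cite{kurka} proved that it is universal for a large class of orbit pseudometrics. It is therefore a basic problem to decide which pseudometrics are reducible to $\GH$.

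For equivalence relations, the corresponding problem has a well-known conjectural solution. Let $E_1$ be the relation of eventual equality on $(2^{\N})^{\N}$. Kechris and Louveau \cite{kelo} showed that $E_1$ is not Borel reducible to any orbit equivalence relation. The \emph{$E_1$ conjecture} (see \cite{hjokech}) asserts that, among Borel equivalence relations, there is no other obstruction. The theorem of Kechris and Louveau extends to the relation $\GH = 0$ by \cite{cdk1}. So one may hope for a similar dichotomy for $\GH$, perhaps after adding some metric relatives of $E_1$ to the list of obstructions.

Our main result shows that no such dichotomy exists. Let $\Baire = \N^{\N}$. For a tree $T$ on $\N \times \N$, its set of branches $[T]$ is said to have a \emph{full Borel uniformization} if it contains the graph of a Borel mapping $\Baire \to \Baire$.

\begin{theorem} \label{thmmain1}
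The set of codes of Borel pseudometrics reducible to $\GH$ is $\Stwo$-complete.

More precisely, there are a Polish space $X$ and a Borel family of complete metrics $\varrho_T$ on $X$, indexed by trees $T$ on $\N \times \N$ and refining the topology of $X$, for which the following are equivalent:
\begin{itemize}
\item[(i)] $[T]$ has a full Borel uniformization,
\item[(ii)] there is a Borel mapping $f$ with $\GH \circ f \leq \varrho_T \leq 2 \GH \circ f$,
\item[(iii)] $\varrho_T$ is reducible to $\GH$.
\end{itemize}
\end{theorem}

Of course, $\GH$ can be replaced in (iii) by any of the distances named above. Since $\varrho_T$ is a complete metric, the relation of distance zero is just equality, even in the completion. So $E_1$ does not appear here at all, and by the next corollary, nothing can take over its role.

\begin{corollary} \label{corbasis}
Let $\mathcal{B}$ be a countable family of analytic pseudometrics, or a family of Borel pseudometrics given by a $\Stwo$ set of codes. Assume that no member of $\mathcal{B}$ is reducible to $\GH$. Then there is a complete Borel metric which is not reducible to $\GH$ and to which no member of $\mathcal{B}$ is reducible.
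\end{corollary}

Moreover, non-reducibility can be invisible to both measure and category.

\begin{corollary} \label{corlocal}
There is a complete Borel metric which is not reducible to $\GH$, although it becomes reducible on a conull Borel set for every Borel probability measure, and on a comeager Borel set for every Polish topology generating the Borel structure.
\end{corollary}

The proof relies on a positive result, an exact description of all pseudometrics reducible to $\GH$. Let $X$ be a Polish space and $G$ a Polish group. A \emph{$G$-network} on $X$ is an analytic set $W \subseteq X \times G \times X \times (0,\infty)$ such that $(x,g,y,c) \in W$ implies $(y,g^{-1},x,c) \in W$. A \emph{path} $\gamma$ from $x_0$ to $x_n$ is a sequence of \emph{edges} $(x_{i-1},g_i,x_i,c_i) \in W$, $1 \leq i \leq n$, where $n = 0$ is allowed. Its \emph{length} and \emph{holonomy} are
$$ \ell(\gamma) = c_1 + \dots + c_n, \qquad \hol(\gamma) = g_1 \cdots g_n. $$
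Let $d_W(x,y)$ be the infimum of the lengths of paths from $x$ to $y$. Let $\overline{d}_W(x,y)$ be the infimum of the numbers $\liminf_i \ell(\gamma_i)$, where $\gamma_i$ is a path from $x_i$ to $y_i$, $x_i \to x$, $y_i \to y$, and the sequence $\hol(\gamma_i)$ converges in $G$. Clearly $\overline{d}_W \leq d_W$.

\begin{theorem} \label{thmmain2}
A pseudometric $\varrho$ on a standard Borel space $X$ is reducible to $\GH$ if and only if there are a Polish topology generating the Borel structure of $X$, a Polish group $G$ and a $G$-network $W$ on $X$ such that for each $\varepsilon > 0$ there is $\delta > 0$ with
$$ \varrho < \delta \; \Rightarrow \; d_W < \varepsilon \qquad \textnormal{and} \qquad \overline{d}_W < \delta \; \Rightarrow \; \varrho < \varepsilon. $$
\end{theorem}

Thus, what matters is lower semicontinuity along paths with convergent holonomy, and no action of $G$ on $X$ is needed. As a by-product, the system of continuous pseudometrics can be dropped from the main theorem of \cite{kurka}, as asked in \cite[Question~4.1]{kurka}; see Remark~\ref{remlsc}.

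Our results do not decide the $E_1$ conjecture for a single equivalence relation. However, we show in an appendix that its relative form, for pairs $E \subseteq F$, is false; see Theorem~\ref{thmmain3}.

Let us indicate which ideas are borrowed. Reducing from the Borel uniformization problem goes back to Adams and Kechris \cite{adke}. Todor\v{c}evi\'c and Vidny\'anszky \cite{tovi} used high complexity to exclude bases for Borel graphs, and the use of sequences dominating a branch of a tree is inspired by their work. The pseudometrics $r_\alpha$ below come from the metric Scott analysis of \cite{bydnt}, and the Baire category argument in Claim~\ref{cl5} is modelled on \cite{kelo}.

\section{Preliminaries} \label{section:prelim}

We use $\N = \{0,1,\dots\}$, and \cite{kechris} is our reference for descriptive set theory. A pseudometric $\varrho$ is \emph{analytic} (\emph{Borel}) if all the sets $\{\varrho < c\}$ are. A code of a Borel pseudometric is a Borel code of the set $\{(x,y,c) : \varrho(x,y) < c\}$, the underlying space being identified with $\Baire$. The distance $\GH$ is considered on the standard Borel space of non-empty closed subsets of the Urysohn space. We need only the following two facts about it.

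We call $(G,Y,d)$ an \emph{admissible triple} if $G$ is a Polish group acting continuously on a Polish space $Y$ and $d \leq 1$ is a $G$-invariant pseudometric on $Y$ which is a supremum of continuous pseudometrics. Its \emph{orbit pseudometric} is $\varrho_{G,d}(x,y) = \inf_{g \in G} d(x,gy)$.

\begin{theorem}[{Kurka \cite[Theorems~1.1 and~3.1]{kurka}}] \label{thmkurka}
For every admissible triple $(G,Y,d)$, there is a Borel mapping $f$ on $Y$ with $\GH \circ f \leq \varrho_{G,d} \leq 2 \GH \circ f$.
\end{theorem}

Let $Q = [1/2,1]^{[\N]^2}$, with the supremum metric $\sigma$ and the action of $S_\infty$ by permuting coordinates. We regard $a \in Q$ as a metric on $\N$, so that $a(m,m) = 0$.

\begin{theorem}[{\cite{cdk1}, see \cite[Theorem~2.3]{kurka}}] \label{thmcdk}
The pseudometrics $\GH$ and $\varrho_{S_\infty,\sigma}$ are reducible to each other.
\end{theorem}

The source of the high complexity is the following result.

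\begin{theorem}[{Adams, Kechris \cite[Lemma~5.3]{adke}, see also \cite{tovi}}] \label{thmadke}
The trees $T$ on $\N \times \N$ such that $[T]$ has a full Borel uniformization form a $\Stwo$-complete set.
\end{theorem}

We shall need to choose group elements in a Borel way. Let us call a Borel pseudometric $r$ on $X$ \emph{explicit} if there are an admissible triple $(G,Y,d)$, a Borel mapping $\Psi : X \to Y$ and Borel mappings $\lambda_\eta : X^2 \to G$, $\eta > 0$, such that
$$ r = \varrho_{G,d} \circ \Psi, \qquad d\big(\Psi(x), \lambda_\eta(x,y) \Psi(y)\big) \leq r(x,y) + \eta. $$

\begin{lemma} \label{lemmascott}
There is a non-decreasing family of explicit pseudometrics $r_\alpha \leq \varrho_{S_\infty,\sigma}$, $\alpha < \omega_1$, on $Q$ with the following property. If $0 < \delta < 1/2$ and $\varrho_{S_\infty,\sigma} > \delta$ on an analytic set $B \subseteq Q^2$, then $r_\alpha \geq \delta$ on $B$ for some $\alpha$.
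\end{lemma}

\begin{proof}
Explicit pseudometrics are closed under pullbacks by Borel mappings and under countable suprema. For the latter, take the product of the triples with the supremum pseudometric.

If $r$ is explicit on $X$, then so is the Hausdorff distance $r^H$ between the ranges of sequences in $X^{\N}$. Indeed, let $G^{\N} \rtimes S_\infty$ act on $Y^{\N}$ with the supremum pseudometric, and assign to $(x_n)$ a sequence listing each $\Psi(x_n)$ infinitely many times. The orbit distance of two such lists is at least $r^H$. Conversely, a back-and-forth construction, always using the least suitable index, gives in a Borel way a permutation matching their terms within $r^H + \eta/2$. Then $\lambda_{\eta/2}$ supplies the element of $G^{\N}$.

Define explicit pseudometrics $r^k_\alpha$ on $Q \times \N^k$ by
\begin{align*}
r^k_0\big((a,\bar m),(b,\bar n)\big) & = \max_{i,j<k} |a(m_i,m_j) - b(n_i,n_j)|, \\
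r^k_{\alpha+1}\big((a,\bar m),(b,\bar n)\big) & = \max \Big\{ r^k_\alpha\big((a,\bar m),(b,\bar n)\big), \, (r^{k+1}_\alpha)^H \big((a,\bar m m)_{m \in \N}, (b,\bar n n)_{n \in \N}\big) \Big\},
\end{align*}
where $r^0_0 = 0$ and suprema are taken at limit ordinals. Put $r_\alpha = r^0_\alpha$. By induction, $r^k_\alpha((a,\bar m),(b,\pi^{-1}\bar m)) \leq \sigma(a,\pi b)$ for $\pi \in S_\infty$. So $r_\alpha \leq \varrho_{S_\infty,\sigma}$.

For a set $S$ of pairs $(\bar m,\bar n)$ of tuples of equal length, let $D(S)$ consist of those $(\bar m,\bar n) \in S$ for which $\forall m \, \exists n : (\bar m m, \bar n n) \in S$ and $\forall n \, \exists m : (\bar m m, \bar n n) \in S$. This is a Borel derivative. Let $S_{a,b}$ be the set of all $(\bar m,\bar n)$ with $r^k_0((a,\bar m),(b,\bar n)) \leq \delta$, where $k$ is the length of the tuples. By induction, $r^k_\alpha((a,\bar m),(b,\bar n)) < \delta$ implies $(\bar m,\bar n) \in D^\alpha(S_{a,b})$.

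If $D^\infty(S_{a,b}) \neq \emptyset$, a back-and-forth construction gives a correspondence between $(\N,a)$ and $(\N,b)$ of distortion at most $\delta$. It is a bijection because $\delta < 1/2$, and so $\varrho_{S_\infty,\sigma}(a,b) \leq \delta$. Hence $D^\infty(S_{a,b}) = \emptyset$ for $(a,b) \in B$. By boundedness \cite[34.10 and 35.23]{kechris}, there is one $\alpha < \omega_1$ with $D^\alpha(S_{a,b}) = \emptyset$ for all $(a,b) \in B$. Then $r_\alpha \geq \delta$ on $B$.
\end{proof}

\begin{lemma} \label{lemmaupper}
A Borel pseudometric is reducible to $\GH$ if and only if it is reducible to some $r_\alpha$. The set of codes of such pseudometrics is $\Stwo$.
\end{lemma}

\begin{proof}
Each $r_\alpha$ is reducible to $\GH$ by Theorem~\ref{thmkurka}. Conversely, if $\varrho$ is reducible to $\GH$, there is a reduction $f$ of $\varrho$ to $\varrho_{S_\infty,\sigma}$. Apply Lemma~\ref{lemmascott} to the images of the Borel sets $\{\varrho \geq 1/k\}$, $k \geq 1$. If $\alpha$ bounds the resulting ordinals, then $f$ is a reduction to $r_\alpha$.

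The recursion defining $r_\alpha$ is uniformly $\Delta^1_1$ in a well-ordering of type $\alpha$. So, given such a well-ordering, a code of a Borel mapping $f$ and the numbers $\delta$ corresponding to $\varepsilon = 1/k$, it is a $\mathbf{\Pi}^1_1$ statement that they witness reducibility to $r_\alpha$.
\end{proof}

\section{Networks} \label{section:networks}

We begin with an interpolation lemma. Like \cite[Lemma~4.4]{kurka}, it rests on the Lusin separation theorem.

\begin{lemma} \label{lemmainterp}
Let $D$ be an analytic pseudometric on a Polish space $Z$ and let $u \leq v$ be functions from $Z$ to $[0,1]$. Assume that $u$ is Borel, $v$ is $1$-Lipschitz with respect to $D$, and the sets $\{v < c\}$ are analytic. Then there is a Borel $1$-Lipschitz function $\varphi$ with $u \leq \varphi \leq v$.
\end{lemma}

\begin{proof}
Put $u_0 = u$. Given a Borel function $u_n$ with $0 \leq u_n \leq v$, let
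$$ u_n^*(z) = \sup_{z' \in Z} \big(u_n(z') - D(z,z')\big). $$
This function is $1$-Lipschitz and $u_n \leq u_n^* \leq v$. For each rational $q \in [0,1]$, the analytic sets $\{u_n^* > q\}$ and $\{v < q\}$ are disjoint. Choose a Borel set $B_q$ containing the first and missing the second. The function $u_{n+1}(z) = \sup(\{0\} \cup \{q : z \in B_q\})$ is Borel and $u_n^* \leq u_{n+1} \leq v$. Then $\varphi = \sup_n u_n = \sup_n u_n^*$ works.
\end{proof}

\begin{proposition} \label{propnetwork}
For every $G$-network $W$ on a Polish space $X$, there is a Borel mapping $f$ on $X$ such that
$$ \tfrac{1}{2} \min\{\overline{d}_W, 1\} \leq \GH \circ f \leq \min\{d_W, 1\}. $$
\end{proposition}

\begin{proof}
Fix a compatible left-invariant metric $\delta_G$ on $G$ and a base $(U_m)$ of $X$ consisting of non-empty sets. For $k \geq 1$, define on $X \times G$
$$ D_k\big((x,h),(y,h')\big) = \inf \big\{ \ell(\gamma) + k \, \delta_G(h, \hol(\gamma) h') : \textnormal{$\gamma$ is a path from $x$ to $y$} \big\}. $$
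By left invariance, this is an analytic pseudometric. Put
$$ v_{k,m}(x,h) = \min \big\{ 1, D_k\big((x,h), U_m \times \{1_G\}\big) \big\}, \qquad u_{k,m}(x,h) = \sup_{i : \, x \in U_i} \, \inf_{x' \in U_i} v_{k,m}(x',h). $$
The inner infimum is $k$-Lipschitz in $h$, so $u_{k,m}$ is Borel. Lemma~\ref{lemmainterp} provides a Borel function $\varphi_{k,m}$ between $u_{k,m}$ and $v_{k,m}$ which is $1$-Lipschitz with respect to $D_k$.

Let $Y$ be the space of all families $\xi = (\xi_{k,m})$, where $\xi_{k,m} : G \to [0,1]$ is $k$-Lipschitz. It is compact and metrizable in the topology of pointwise convergence. Let $G$ act by $(g\xi)_{k,m}(h) = \xi_{k,m}(g^{-1}h)$, and let $d$ be the supremum distance. The triple $(G,Y,d)$ is admissible, and $\Psi(x) = (\varphi_{k,m}(x,\cdot))_{k,m}$ defines a Borel mapping into $Y$. By Theorem~\ref{thmkurka}, it suffices to show that
$$ \min\{\overline{d}_W,1\} \leq \varrho_{G,d} \circ \Psi \leq d_W. $$

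If $\gamma$ is a path from $x$ to $y$ with holonomy $g$, then $D_k((x,h),(y,g^{-1}h)) \leq \ell(\gamma)$ for all $h$ and $k$. Hence $d(\Psi(x),g\Psi(y)) \leq \ell(\gamma)$, which gives the second inequality.

Now, let $d(\Psi(x),g\Psi(y)) < c \leq 1$. If $y \in U_m$, then $\varphi_{k,m}(y,1_G) = 0$, and so $u_{k,m}(x,g) \leq \varphi_{k,m}(x,g) < c$ for every $k$. Thus every neighborhood of $x$ is joined to $U_m$ by a path $\gamma$ with $\ell(\gamma) + k \, \delta_G(g,\hol(\gamma)) < c$. Letting $k \to \infty$ and shrinking both neighborhoods, we get $\overline{d}_W(x,y) \leq c$.
\end{proof}

\begin{remark} \label{remlsc}
Let $G$ act continuously on $X$ and let $d$ be any invariant lower semicontinuous pseudometric. Consider the network $W = \{(x,g,y,c) : d(x,gy) < c\}$. A path $\gamma$ from $x$ to $y$ satisfies $d(x,\hol(\gamma)y) \leq \ell(\gamma)$, and this inequality passes to limits. So $\overline{d}_W = d_W = \varrho_{G,d}$, and $\varrho_{G,d}$ is reducible to $\GH$.
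\end{remark}

\begin{proof}[Proof of Theorem~\ref{thmmain2}]
The condition is sufficient by Proposition~\ref{propnetwork}. Conversely, let $f$ reduce $\varrho$ to $\varrho_{S_\infty,\sigma}$, and choose a Polish topology making $f$ continuous. As in Remark~\ref{remlsc}, the network $W = \{(x,g,y,c) : \sigma(f(x),gf(y)) < c\}$ satisfies $\overline{d}_W = d_W = \varrho_{S_\infty,\sigma} \circ f$.
\end{proof}

\section{The construction} \label{section:construction}

In this section, we prove Theorem~\ref{thmmain1}. The metric $\varrho_T$ is a word length in a group of infinite words, from which certain densely ordered words are excluded. A Baire category argument shows that any reduction to $\GH$ forces some word of this shape to be allowed, and such a word encodes a branch of a tree. In the other direction, a branch enables us to build a network in which excluded words never arise as limits.

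\subsection*{Infinite words}

Let $K_n$ be the compact group of all $a \in \mathbb{Z}_2^{\N}$ vanishing below $n$. The \emph{depth} of $a$ is $\nu(a) = \min\{i : a(i) = 1\}$, with $\nu(0) = \infty$. For $t \in \N$, let $\Gamma_t$ be the free product of the finite groups $K_n/K_t$, $n < t$. A non-zero element of the $n$-th factor is a \emph{letter of level $n$}. It is an involution and has a well-defined depth in $[n,t)$. We identify elements of $\Gamma_t$ with reduced words, and a \emph{subword} always consists of consecutive letters.

For $t \leq t'$, the natural homomorphism $\Gamma_{t'} \to \Gamma_t$ erases the letters of depth at least $t$, truncates the others, and reduces the result. Let
$$ P = \varprojlim \Gamma_t \subseteq \prod_t \Gamma_t. $$
This Polish group is a variant of Higman's unrestricted free product \cite{higman}. We write $w = (w_t)$ for its elements and put $P_t = \{w : w_t = 1\}$. Every $a \in K_n$ determines an element $[a]_n \in P$, a letter of level $n$.

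Let $\Omega = (0,1)^{\N}$. For $\omega \in \Omega$, give each letter of level $n$ the weight $\omega_n$, and let $\Vert w \Vert_\omega$ be the supremum over $t$ of the total weight of $w_t$. This is a group norm with values in $[0,\infty]$, and it is lower semicontinuous in $(\omega,w)$. The number of letters of a given level in $w_t$ is non-decreasing in $t$, so it is eventually constant if $\Vert w \Vert_\omega < \infty$.

For $L \leq n$, define a word $R(L,n)$ over $\N$ by
$$ R(n,n) = n, \qquad R(L,n) = R(L+1,n) \; L \; R(L+1,n). $$
It is a palindrome of length $2^{n-L+1}-1$, and its adjacent symbols are distinct. Deleting all symbols greater than $m$, where $L \leq m \leq n$, turns it into $R(L,m)$.

Let $s = (s_0,\dots,s_n)$ be a strictly increasing sequence in $\N$. Put $|s| = n+1$ and $t(s) = s_n + 1$. For $1 \leq L \leq n$, an \emph{$(L,s)$-block} is a reduced word $a v b \in \Gamma_{t(s)}$ such that
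\begin{itemize}
\item $a$ and $b$ are letters of level less than $L$,
\item the levels of the letters of $v$ spell $R(L,n)$,
\item every letter of level $i$ in $v$ has depth $s_i$.
\end{itemize}
For $w \in P$ and $L \geq 1$, let $S_L(w)$ be the set of all $s$ such that $w_{t(s)}$ has a subword which is an $(L,s)$-block. Note that $S_L(w^{-1}) = S_L(w)$.

\begin{claim} \label{cl1}
Let $s = (s_0,\dots,s_n)$ and $v_1,\dots,v_N \in \Gamma_{t(s)}$. Assume that $v_l$ contains no $(L_l,s)$-block, where $L \leq L_l \leq n$, and that $\sum_l 2^{-L_l} \leq 2^{-L-1}$. Then $v_1 \cdots v_N$ contains no $(L,s)$-block.
\end{claim}

\begin{proof}
The reduced form of a product of two words consists of an initial segment of the first, at most one further letter, and a final segment of the second. By induction, the reduced form of $v_1 \cdots v_N$ is $v_1' a_1 v_2' a_2 \cdots v_N'$, where $v_l'$ is a possibly empty subword of $v_l$ and each $a_l$ has at most one letter.

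Suppose that it contains an $(L,s)$-block $B$, and number the letters of $B$ by $0,1,\dots,2^{n-L+1}$. Let $q_l = 2^{n-L_l+1}$. The part of $B$ between two consecutive multiples of $q_l$, including both, is an $(L_l,s)$-block. So $B$ has at most $2q_l - 1$ letters in $v_l'$. Therefore $2^{n-L+1} < \sum_l 2q_l$, that is, $2^{-L-1} < \sum_l 2^{-L_l}$, a contradiction.
\end{proof}

In particular, taking $N = 2$ and $L_1 = L_2 = L+2$, we obtain for all $w,w' \in P$ that
\begin{equation} \label{eqproduct}
S_L(ww') \subseteq S_{L+2}(w) \cup S_{L+2}(w') \cup \{s : |s| \leq L+2\}.
\end{equation}

\begin{claim} \label{cl2}
If $\Vert w \Vert_\omega < \infty$ and $L \geq 1$, then there is a finite set $\Phi_L(w)$ of strictly increasing sequences in $\Baire$ such that
\begin{itemize}
\item all but finitely many members of $S_L(w)$ are initial segments of members of $\Phi_L(w)$,
\item all sufficiently long initial segments of members of $\Phi_L(w)$ belong to $S_L(w)$.
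\end{itemize}
\end{claim}

\begin{proof}
Choose $t_0$ such that the number $N$ of letters of level less than $L$ in $w_t$ is constant for $t \geq t_0$. For such $t$, write $w_t = v_0^t a_1^t v_1^t \cdots a_N^t v_N^t$, where the $a_j^t$ are these letters. In passing from $t'$ to $t$, where $t' \geq t \geq t_0$, none of them can be erased or merged with another. Hence $v_j^{t'}$ is mapped to $v_j^t$.

Only finitely many $s$ have $t(s) < t_0$. Any other $s \in S_L(w)$ is witnessed by a block $a_j^t v_j^t a_{j+1}^t$ with $t = t(s)$ and $1 \leq j < N$. Fix $j$, and let it witness $s' = (s'_0,\dots,s'_{n'})$. For $t_0 \leq t \leq t(s')$, the word $v_j^t$ arises from $v_j^{t(s')}$ by erasing the levels $i$ with $s'_i \geq t$, and no reduction takes place. This has two consequences. First, $j$ also witnesses every initial segment $s$ of $s'$ with $|s| > L$ and $t(s) \geq t_0$. Second, any two sequences witnessed by $j$ agree at their common indices $i \geq L$.

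The terms with $i < L$ are bounded by the $L$-th term, so there are finitely many possibilities for them, and all increasing choices are witnessed. Thus the sequences witnessed by $j$ either form a finite set, or are the sufficiently long initial segments of finitely many infinite sequences.
\end{proof}

\subsection*{The metrics}

Fix a tree $T$ on $\N \times \N$. For $z \in \Baire$, let $T_z$ be the tree of all $u \in \N^{<\N}$ with $(z|_{|u|},u) \in T$. Let $\kappa_z(s)$ be the least $k < |s|$ such that some $u \in T_z$ of length $|s|$ satisfies $u(i) \leq s_i + k$ for all $i < |s|$. If there is no such $k$, let $\kappa_z(s) = |s|$.

The value $\kappa_z(s)$ is locally constant in $(T,z)$, and it does not decrease when $s$ is extended. By K\"onig's lemma, $\kappa_z$ is bounded on the initial segments of a sequence $f$ (briefly, \emph{along} $f$) if and only if $b \leq f + k$ for some $b \in [T_z]$ and some $k \in \N$. Put
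$$ H_{z,\omega} = \big\{ w \in P : \Vert w \Vert_\omega < \infty \textnormal{ and $\kappa_z$ is bounded on $S_L(w)$ for every $L \geq 1$} \big\}. $$
By \eqref{eqproduct}, this is a subgroup of $P$. It contains all the letters $[a]_n$. By Claim~\ref{cl2}, an element $w$ of finite norm belongs to $H_{z,\omega}$ if and only if $\kappa_z$ is bounded along every member of every $\Phi_L(w)$.

Let $X = \Baire \times \Omega \times P$. We define
$$ \varrho_T\big((z,\omega,p),(z,\omega,q)\big) = \min\{1, \Vert p^{-1}q \Vert_\omega\} \quad \textnormal{if } p^{-1}q \in H_{z,\omega}, $$
and we let all other distances be $1$. This is a metric, and it is a Borel function of $T$ and of the two points.

\begin{claim} \label{cl3}
The metric $\varrho_T$ is complete and refines the topology of $X$.
\end{claim}

\begin{proof}
If $\Vert w \Vert_\omega < \min_{n<t} \omega_n$, then no coordinate of $w$ contains a letter of level less than $t$. In that case, $w \in P_t$ and $S_t(w) = \emptyset$. In particular, $\varrho_T$ refines the topology.

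After discarding finitely many terms, a Cauchy sequence has the form $(z,\omega,p_i)$ with $p_i^{-1}p_j \in H_{z,\omega}$ for all $i,j$. The points $p_i$ converge in $P$ to some $p$, and $\Vert p_i^{-1}p \Vert_\omega \to 0$ by lower semicontinuity. Given $i$ and $L$, choose $j$ with $S_{L+2}(p_j^{-1}p) = \emptyset$. Applying \eqref{eqproduct} to $(p_i^{-1}p_j)(p_j^{-1}p)$, we see that $\kappa_z$ is bounded on $S_L(p_i^{-1}p)$. So $p_i^{-1}p \in H_{z,\omega}$, and the sequence converges in $\varrho_T$.
\end{proof}

\subsection*{From branches to a reduction}

The next claim, applied with $Z = \Baire$, proves the implication (i)$\Rightarrow$(ii).

\begin{claim} \label{cl4}
Let $Z \subseteq \Baire$ be Borel and let $z \mapsto b_z \in [T_z]$ be a Borel mapping on $Z$. Then there is a Borel mapping $f$ on $Z \times \Omega \times P$ with $\GH \circ f \leq \varrho_T \leq 2\GH \circ f$.
\end{claim}

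\begin{proof}
Put $\beta_z(n) = \max_{i \leq n} b_z(i)$, and give $Z$ a finer Polish topology in which $z \mapsto \beta_z$ is continuous. Call $s = (s_0,\dots,s_n)$ \emph{$z$-low} if $s_n < \beta_z(n)$. Call it \emph{$z$-critical} if it is $z$-low and $\kappa_z(s) > \kappa_z(s')$ for each $z$-low proper initial segment $s'$. For a fixed $s$, this is a clopen condition on $z$. We observe that
\begin{equation} \label{eqcritical}
\textnormal{$\kappa_z$ is unbounded along $\phi$} \;\; \Leftrightarrow \;\; \textnormal{$\phi$ has infinitely many $z$-critical initial segments}
\end{equation}
for every strictly increasing $\phi \in \Baire$. Indeed, $\kappa_z$ strictly increases along the critical segments. Conversely, if $\kappa_z$ is unbounded along $\phi$, then $\phi$ does not eventually dominate $b_z$, so it has infinitely many low segments. The first of them on which $\kappa_z$ exceeds a given number is critical.

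Let $h \in H_{z,\omega}$ with $0 < \Vert h \Vert_\omega < 1$, and let $j \geq 1$. Let $L_j(h)$ be the least integer with
$$ 2^{-L_j(h)} \leq 2^{-j} \Vert h \Vert_\omega, $$
so that $L_j(h) > j$. By Claim~\ref{cl2} and \eqref{eqcritical}, the set $S_{L_j(h)}(h)$ has only finitely many $z$-critical members $s$. Let $V_j(h)$ be the least integer greater than $\beta_z(L_j(h))$ and than $t(s)$ for all these $s$. Both $L_j(h)$ and $V_j(h)$ are Borel functions of $(z,\omega,h)$, and they do not change when $h$ is replaced by $h^{-1}$. For every $z$-critical $s = (s_0,\dots,s_n)$, we have
\begin{equation} \label{eqvisible}
V_j(h) \leq t(s) \quad \Rightarrow \quad L_j(h) < n \;\; \textnormal{and} \;\; s \notin S_{L_j(h)}(h).
\end{equation}
The first conclusion holds because $\beta_z(L_j(h)) < t(s) \leq \beta_z(n)$ and $\beta_z$ is non-decreasing.

The group $P$ acts continuously, by coordinatewise conjugation, on the countable discrete group $\bigoplus_t \Gamma_t$ of finitely supported sequences. So
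$$ G_0 = \Big(\bigoplus_t \Gamma_t\Big) \rtimes P $$
is a Polish group, and $(u,w) \mapsto uw$ is a homomorphism from $G_0$ to $\prod_t \Gamma_t$. Let $h^{[j]} \in \prod_t \Gamma_t$ have the coordinates $h_t$ for $t \geq V_j(h)$ and $1$ for $t < V_j(h)$. Put
$$ \lambda_j(h) = (h^{[j]}h^{-1}, h) \in G_0. $$
Then $\lambda_j(h^{-1}) = \lambda_j(h)^{-1}$. Let $G = \prod_{j \geq 1} G_0$, and let $W$ be the $G$-network with the edges
$$ \Big( (z,\omega,p), \; (\lambda_j(h))_{j \geq 1}, \; (z,\omega,ph), \; \Vert h \Vert_\omega \Big), \qquad h \in H_{z,\omega}, \;\; 0 < \Vert h \Vert_\omega < 1. $$
Clearly $\min\{d_W,1\} \leq \varrho_T$. By Proposition~\ref{propnetwork}, it remains to prove that $\varrho_T \leq \overline{d}_W$.

Let $\gamma_i$ be paths from $(z^i,\omega^i,p^i)$ to $(z^i,\omega^i,q^i)$ with convergent holonomies. Assume that their endpoints converge to $(z,\omega,p)$ and $(z,\omega,q)$, and that $\ell(\gamma_i) \to c < 1$. Put $w^i = (p^i)^{-1}q^i$ and $w = p^{-1}q$. Then $w^i \to w$ and $\Vert w \Vert_\omega \leq c$, so we only need to show that $w \in H_{z,\omega}$.

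Suppose not. By Claim~\ref{cl2} and \eqref{eqcritical}, there is $L$ such that $S_L(w)$ has infinitely many $z$-critical members. Let $j = L+1$. The $j$-th coordinates of the holonomies are of the form $(u^i,w^i)$, and they converge in $G_0$. So $u^i$ is eventually equal to a fixed finitely supported $u$. Choose a $z$-critical $s = (s_0,\dots,s_n) \in S_L(w)$ such that $u_t = 1$ for $t = t(s)$. Then choose $i$ so large that
$$ \ell(\gamma_i) < 1, \qquad u^i = u, \qquad w^i_t = w_t, \qquad \textnormal{$s$ is $z^i$-critical}. $$
Let $h_1,\dots,h_N$ be the elements of $H_{z^i,\omega^i}$ giving the edges of $\gamma_i$. From now on, $L_j$ and $V_j$ refer to the parameters $z^i,\omega^i$. Since $u w^i = h_1^{[j]} \cdots h_N^{[j]}$, we get
$$ w_t = \prod_{l : \, V_j(h_l) \leq t} (h_l)_t, $$
the factors being in their original order. By \eqref{eqvisible}, each factor of this product satisfies $L < L_j(h_l) < n$ and contains no $(L_j(h_l),s)$-block. Moreover,
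$$ \sum_l 2^{-L_j(h_l)} \leq 2^{-j} \ell(\gamma_i) < 2^{-L-1}. $$
By Claim~\ref{cl1}, the word $w_t$ contains no $(L,s)$-block. This contradicts $s \in S_L(w)$.
\end{proof}

\subsection*{From a reduction to branches}

We formulate the category argument so that it can be used again in the appendix. By a \emph{scheme} we mean a sequence of finite words $R_0,R_1,\dots$ over $\N$, where $R_0$ is empty and $R_{n+1}$ arises from $R_n$ by inserting some number $m_n$ of copies of the symbol $n$.

Let $e_k \in \mathbb{Z}_2^{\N}$ be the $k$-th unit vector. For a strictly increasing $\phi \in \Baire$, let $w^{(n)}_\phi \in P$ be the product obtained from $R_n$ by substituting $[e_{\phi(i)}]_i$ for each symbol $i$. The elements $w^{(n)}_\phi$ and $w^{(n+1)}_\phi$ agree at all coordinates $t \leq \phi(n)$. So the limit $w_\phi = \lim_n w^{(n)}_\phi$ exists.

\begin{claim} \label{cl5}
Fix a scheme. Let $r$ be an explicit pseudometric on $\Baire \times P$, and let $\eta_n > 0$ be such that $r((z,p),(z,p[a]_n)) \leq \eta_n$ for all $z \in \Baire$, $p \in P$ and $a \in K_n$. Then there are Borel mappings $z \mapsto p_z$ and $z \mapsto \phi_z$ on $\Baire$ such that
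$$ r\big((z,p_z),(z,p_z w_{\phi_z})\big) \leq 4 \sum_n m_n \eta_n. $$
\end{claim}

\begin{proof}
Let $(G,Y,d)$, $\Psi$ and $\lambda_\eta$ witness that $r$ is explicit. Write $\Psi_z(p) = \Psi(z,p)$. For $a \in K_n$, put $\mu_{z,n}(p,a) = \lambda_{\eta_n}((z,p),(z,p[a]_n))$, so that
\begin{equation} \label{eqmu}
d\big(\Psi_z(p), \mu_{z,n}(p,a) \Psi_z(p[a]_n)\big) \leq 2\eta_n.
\end{equation}

We first make $\Psi_z$ generically continuous, uniformly in $z$. Call a subset of $\Baire \times P$ \emph{simple} if it is a countable union of rectangles $B \times U$, where $B$ is Borel and $U$ is a coset of some $P_t$. Consider the sets which coincide with a simple set on a countable intersection of simple sets with dense sections. They form a $\sigma$-algebra, because the sectionwise exterior $O^*$ of a simple set $O$ is simple and $O \cup O^*$ has dense sections. So they include all Borel sets. Applying this to the preimages under $\Psi$ of a countable base, we obtain simple sets $O_n$ with dense sections such that the restriction of $\Psi_z$ to $C_z = \bigcap_n (O_n)_z$ is continuous for each $z$.

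Let $K_n^0$ be the group of finitely supported elements of $K_n$. Let $\Lambda \subseteq P$ be the countable group generated by all $[a]_n$ with $a \in K_n^0$. Consider the set of all $(z,p,c) \in \Baire \times P \times \prod_n K_n$ such that
\begin{itemize}
\item $p\Lambda \subseteq C_z$,
\item for each $n$, the mapping $(v,a) \mapsto \mu_{z,n}(pv, c_n + a)$ is continuous on the subspace $\Lambda \times K_n^0$ of $P \times K_n$.
\end{itemize}
This set is Borel, as only countable quantifiers are involved. Its $z$-sections are comeager, since a Borel mapping is continuous on a comeager set and only countably many translations occur. By \cite[18.7]{kechris}, we can choose $(p,c) = (p_z,c_z)$ from the $z$-section in a Borel way.

Fix $z$. For $v \in \Lambda$ and $a \in K_n^0$, put
$$ \psi_n(v,a) = \mu_{z,n}(pv,c_n) \, \mu_{z,n}(pv[a]_n, c_n + a)^{-1}. $$
Then $\psi_n$ is continuous and $\psi_n(v,0) = 1_G$. We use \eqref{eqmu} twice, with the common point $pv[c_n]_n$, to get
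$$ d\big(\Psi_z(pv), \psi_n(v,a) \Psi_z(pv[a]_n)\big) \leq 4\eta_n. $$
Suppose that $\phi(0),\dots,\phi(n-1)$ are given. Write $w^{(n)}_\phi = [a_1]_{i_1} \cdots [a_N]_{i_N}$ according to $R_n$, let $v_l$ be the product of the first $l$ factors, and put
$$ g_n = \psi_{i_1}(v_0,a_1) \, \psi_{i_2}(v_1,a_2) \cdots \psi_{i_N}(v_{N-1},a_N). $$
By the invariance of $d$,
\begin{equation} \label{eqpath}
d\big(\Psi_z(p), g_n \Psi_z(p w^{(n)}_\phi)\big) \leq 4 \sum_{i<n} m_i \eta_i.
\end{equation}

We now choose $\phi(n)$. If $\phi(n) \to \infty$, then the newly inserted letters tend to $1$. By the continuity of the mappings $\psi_i$, the new factors of $g_{n+1}$ tend to $1_G$, and the others tend to the corresponding factors of $g_n$. So $g_{n+1} \to g_n$. Further, $p w^{(n)}_\phi \in C_z$. Take the first rectangle of $O_n$ containing $(z,p w^{(n)}_\phi)$, and let its second side be a coset of $P_{t_n}$. Let $\phi(n)$ be the least integer which is at least $t_n$, exceeds the earlier values, and makes the distance between $g_{n+1}$ and $g_n$ less than $2^{-n}$ in a fixed complete compatible metric on $G$.

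This defines $\phi = \phi_z$ in a Borel way. The sequence $g_n$ converges to some $g \in G$. Since $w_\phi \in w^{(n)}_\phi P_{t_n}$ for all $n$, we have $p w_\phi \in C_z$, and so $\Psi_z(p w^{(n)}_\phi) \to \Psi_z(p w_\phi)$. As the action is continuous and $d$ is lower semicontinuous, \eqref{eqpath} yields $d(\Psi_z(p), g \Psi_z(p w_\phi)) \leq 4\sum_n m_n \eta_n$.
\end{proof}

\begin{claim} \label{cl6}
If $\varrho_T$ is reducible to $\GH$, then $[T]$ has a full Borel uniformization.
\end{claim}

\begin{proof}
By Lemma~\ref{lemmaupper}, there is an explicit pseudometric $r$ on $X$ which is uniformly equivalent to $\varrho_T$. Choose $\delta > 0$ such that $r < \delta$ implies $\varrho_T < 1$. Choose $\eta_n > 0$ with $4\sum_n 2^n \eta_n < \delta$. Finally, choose $\omega \in \Omega$ such that $\varrho_T \leq \omega_n$ implies $r \leq \eta_n$, for every $n$.

The restriction of $r$ to $\Baire \times \{\omega\} \times P$ satisfies the assumption of Claim~\ref{cl5}. We use the scheme $R_{n+1} = R(0,n)$, for which $m_n = 2^n$. We obtain a Borel mapping $z \mapsto \phi_z$ with $w_{\phi_z} \in H_{z,\omega}$ for all $z$.

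For $t = \phi_z(n)+1$, the levels of the reduced word $(w_{\phi_z})_t$ spell $R(0,n)$, and its letters of level $i$ have depth $\phi_z(i)$. So $(\phi_z(0),\dots,\phi_z(n)) \in S_2(w_{\phi_z})$ for all $n \geq 2$. It follows that $\kappa_z$ has a finite supremum $k_z$ along $\phi_z$. The tree
$$ \{u \in T_z : u(i) \leq \phi_z(i) + k_z \textnormal{ for all } i < |u|\} $$
is infinite, has a branching bound that is Borel in $z$, and depends on $z$ in a Borel way. Its leftmost branch is therefore a Borel function of $z$.
\end{proof}

Since (ii)$\Rightarrow$(iii) is trivial, Claims~\ref{cl3}, \ref{cl4} and \ref{cl6} prove the second part of Theorem~\ref{thmmain1}. The family $(\varrho_T)$ is Borel, so a code of $\varrho_T$ can be assigned to $T$ in a Borel way. The first part now follows from Theorem~\ref{thmadke} and Lemma~\ref{lemmaupper}. The proof of Theorem~\ref{thmmain1} is complete.

\section{Comments and questions} \label{section:comments}

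Let us first derive the two corollaries.

\begin{proof}[Proof of Corollary~\ref{corbasis}]
Suppose that the conclusion fails. Then $\varrho_T$ is not reducible to $\GH$ if and only if some member of $\mathcal{B}$ is reducible to $\varrho_T$.

In the countable case, we discard the members which are reducible to no $\varrho_T$, and replace each of the others by its bireducible Borel copy $\varrho_T \circ f$. So in both cases we may assume that $\mathcal{B}$ is given by a $\Stwo$ set of codes. Reducibility between Borel pseudometrics is $\Stwo$ in the codes. Hence the set of all $T$ for which $\varrho_T$ is not reducible to $\GH$ is $\Stwo$. By Theorems~\ref{thmmain1} and \ref{thmadke}, this set is $\mathbf{\Pi}^1_2$-complete, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corlocal}]
Take $T$ such that every $[T_z]$ is non-empty but $[T]$ has no full Borel uniformization \cite[18.17]{kechris}. Then $\varrho_T$ is not reducible to $\GH$. By the Jankov-von Neumann theorem, there is a $\sigma(\mathbf{\Sigma}^1_1)$-measurable selection $z \mapsto b_z \in [T_z]$.

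Given a measure or a Polish topology on $X$, the mapping $(z,\omega,p) \mapsto b_z$ is Borel on some conull or comeager Borel set $C$. So the restriction of $z \mapsto b_z$ to the projection of $C$ has an analytic graph, and it extends to a Borel mapping $z \mapsto b'_z$ on $\Baire$. The Borel set $Z = \{z : b'_z \in [T_z]\}$ contains the projection of $C$, and Claim~\ref{cl4} applies.
\end{proof}

\begin{remark}
The examples have a low Borel rank. The condition $s \in S_L(w)$ is clopen in $w$, and so the sets $\{\varrho_T \leq c\}$ are $F_{\sigma\delta}$.
\end{remark}

The freeness of the groups $\Gamma_t$ is essential in Claim~\ref{cl1}, as it prevents several words from being shuffled into one block. We do not know whether a dichotomy survives in the commutative case.

\begin{question}
Let $\varrho$ be an invariant Borel pseudometric on an abelian Polish group. Assume that $E_1$ is not Borel reducible to the relation $\lim_n \varrho(x_n,y_n) = 0$ on $\varrho$-Cauchy sequences. Is $\varrho$ reducible to $\GH$?
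\end{question}

\appendix

\section{Pairs of equivalence relations}

Let $E \subseteq F$ be Borel equivalence relations on $X$. We call the pair $(E,F)$ \emph{classifiable} if there are a continuous action of a Polish group $G$ on a Polish space $Y$ and a Borel mapping $f : X \to Y$ such that
$$ x \, E \, y \quad \Rightarrow \quad f(y) \in G \cdot f(x) \quad \Rightarrow \quad x \, F \, y. $$
We say that the pair \emph{contains $E_1$} if some Borel mapping sends $E_1$-equivalent points to $E$-equivalent ones, and $E_1$-inequivalent points to $F$-inequivalent ones. By \cite{kelo}, the two properties exclude each other. The $E_1$ conjecture says that one of them holds when $E = F$. For general pairs, this fails.

\begin{theorem} \label{thmmain3}
There are an $F_\sigma$ equivalence relation $E$ and a Borel family of $F_\sigma$ equivalence relations $F_T \supseteq E$ such that $(E,F_T)$ is classifiable if and only if $[T]$ has a full Borel uniformization. For a suitable $T$, the pair $(E,F_T)$ is not classifiable and does not contain $E_1$.
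\end{theorem}

\begin{proof}
Let $A = \prod_n K_n$, and put $\nu_i(a) = \min_{m \geq i} \nu(a_m)$ for $a \in A$. Let $M_z$ be the set of all $a \in A$ such that, whenever $a_n \neq 0$, some $u \in T_z$ of length $n$ satisfies $u(i) \leq \nu_i(a)$ for all $i < n$. On the open set where $a_n \neq 0$, the functions $\nu_i$, $i < n$, are finite and locally constant. So the condition $a \in M_z$ is closed in $(T,z,a)$.

Let $A_0$ be the group of finitely supported sequences in $A$, and let $J_z$ be the group generated by $A_0 \cup M_z$. On $\Baire \times A$, define
\begin{align*}
(z,a) \, E \, (z',a') \quad & \Leftrightarrow \quad z = z' \;\; \& \;\; a - a' \in A_0, \\
(z,a) \, F_T \, (z',a') \quad & \Leftrightarrow \quad z = z' \;\; \& \;\; a - a' \in J_z.
\end{align*}
As $A$ is compact, these relations are $F_\sigma$, jointly in $T$.

Suppose that $z \mapsto b_z \in [T_z]$ is Borel, and let $\beta_z(n) = \max_{i \leq n} b_z(i)$. Every $a$ with $\nu(a_n) \geq \beta_z(n)$ for all $n$ lies in $M_z$. Map $(z,a)$ to the pair consisting of $z$ and the sequence of finite strings $(a_n|_{\beta_z(n)})_n$. Eventual equality of sequences from a countable set is induced by a continuous action of a countable group. So this mapping shows that $(E,F_T)$ is classifiable.

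Conversely, let $(E,F_T)$ be classifiable. The action in the definition, together with the discrete metric, forms an admissible triple. So Theorems~\ref{thmkurka} and \ref{thmcdk} and Lemma~\ref{lemmascott} provide $\delta > 0$ and an explicit pseudometric which vanishes on $E$ and is at least $\delta$ outside $F_T$. Pull it back to $\Baire \times P$ by the continuous homomorphism $P \to A$ induced by the abelianizations of the groups $\Gamma_t$. Apply Claim~\ref{cl5} with $R_n = 0 \, 1 \cdots (n-1)$ and $\eta_n = 2^{-n-4}\delta$. We get a Borel mapping $z \mapsto \phi_z$ such that $(e_{\phi_z(n)})_n \in J_z$.

By uniformization of Borel sets with $K_\sigma$ sections \cite[18.18]{kechris}, we can write this sequence, in a Borel way, as a sum of an element of $A_0$ and finitely many elements of $M_z$. One of the latter has infinitely many non-zero coordinates; let $a$ be the first such. Then all $\nu_i(a)$ are finite, and the tree $\{u \in T_z : u(i) \leq \nu_i(a) \textnormal{ for all } i < |u|\}$ is infinite. Its leftmost branch gives a full Borel uniformization of $[T]$.

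Finally, take $T$ as in the proof of Corollary~\ref{corlocal}. The pair $(E,F_T)$ is not classifiable. Suppose that a Borel mapping $f$ witnesses that it contains $E_1$. The first coordinate of $f$ is $E_1$-invariant, so it equals a constant $z$ on a comeager set. This set contains a product of Cantor sets, on which $E_1$ is isomorphic to $E_1$ itself. Hence the restriction of the pair to $\{z\} \times A$ contains $E_1$. But $[T_z] \neq \emptyset$, so this restriction is classifiable by the argument above, a contradiction.
\end{proof}

\end{document}
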